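# The sharp pixel theorem for cohomology fractals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bachman, Goerner, Schleimer and Segerman proved that the cohomology fractal of a compactly supported class on a hyperbolic three-manifold converges when tested against a smooth function, or against a pixel whose boundary has finite length. We treat all cohomology classes and find a necessary and sufficient condition on the modulus of regularity for convergence. The threshold is logarithmic, and it depends on whether the class vanishes on the cusps. Beyond it the integrals diverge, even over Jordan domains whose boundary has area zero. In particular, the limit for a nonzero class is never a measure. We also prove a central limit theorem with optimal rate for every nonzero class.

## 1. Introduction

### Setting

Let $M=\Gamma\backslash\mathbb H^3$ be a connected, oriented, complete hyperbolic three-manifold of finite volume $V$. Call a smooth closed real one-form $\omega$ *admissible* if the cusps have disjoint neighbourhoods
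$$C_j=\{(z,y):y\ge1\}/\Lambda_j,\qquad ds^2=y^{-2}(|dz|^2+dy^2),$$
on which $\omega$ is a constant-coefficient form $\ell_j$ in the variable $z$. Every class in $H^1(M;\mathbb R)$ has an admissible representative, and every compactly supported closed form is admissible. Using Euclidean norms and areas, put
$$\mathcal E_j=|\ell_j|^2\operatorname{area}(\mathbb C/\Lambda_j),\qquad \mathcal E=\sum_j\mathcal E_j,\qquad
a(T)=\begin{cases}\sqrt T&\text{if }\mathcal E=0,\\ \sqrt{T\log T}&\text{if }\mathcal E>0.\end{cases}$$
Thus $\mathcal E=0$ exactly when $\omega$ has compact support.

A *view* $D$ is the set of unit vectors at a point, of outward unit normals to a horosphere, or of unit normals on one side of a geodesic plane. Give $D$ the metric $g_D$ of the unit sphere, the horosphere or the plane, and let $\mu$ be its area measure. Let $x_T(v)$ be the point at time $T$ on the ray with initial vector $v$, and let $i_D(v)\in\partial\mathbb H^3$ be the endpoint of that ray.

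Fix $b\in\mathbb H^3$, and let $W$ be the primitive of the lift of $\omega$ with $W(b)=0$. The *cohomology fractal* is $\Phi_T=W\circ x_T$. A *test function* is a bounded Borel function $h$ on $D$ with compact support. We write
$$\Phi(h)=\lim_{T\to\infty}\int_D\Phi_Th\,d\mu$$
when this limit exists and is finite.

### Previous results

For $\mathcal E=0$, the pixel theorem of [BGSS] says that $\Phi(h)$ exists for smooth $h$ and defines a view-independent distribution on $\partial\mathbb H^3$. That paper also sketches the extension to functions that are Hölder in $L^1$, such as indicators of sets whose boundary has finite length. It proves a central limit theorem for $\Phi_T/\sqrt T$, without a rate. It leaves open:

- whether the limit exists over every measurable set;
- whether the pixel theorem holds when $\mathcal E>0$, and how $\Phi_T$ is then distributed;
- whether $\Phi$ determines $[\omega]$.

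Harmonic functions of moderate growth have boundary distributions [Le], and McMullen suggested this route to the pixel theorem (see [BGSS]). Lott [Lo] and Bunke–Olbrich [BO] estimate the regularity of invariant boundary distributions on the Sobolev and Hölder scales. These scales do not see the logarithmic thresholds found below.

For Liouville measure, the central limit theorem is due to Sinai [Si] and Le Jan [LJ]. Franchi [Fr] proved Gaussian convergence with normalisation $\sqrt{T\log T}$ for forms that do not vanish on the cusps. An arithmetic relative appears in [BM]. Without cusps, finer limit theorems are known [Be, OP], as are Berry–Esseen bounds for suitable suspension flows [Iw].

### New results

We measure regularity by the averaged modulus of Sendov and Popov [SP]. For $0<t\le 1$, with $B(v,t)$ the open ball in $D$, put
$$o_th(v)=\sup_{v',v''\in B(v,t)}|h(v')-h(v'')|,\qquad \tau_h(t)=\int_D o_th\,d\mu.$$
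Write $[E]_t$ for the open $t$-neighbourhood of $E$. Then $\tau_{1_U}(t)=\mu([\partial U]_t)$. Call $h$ *regular* if $\tau_h(t)=O(t^\delta)$ for some $\delta>0$. A *modulus* is a continuous, concave, nondecreasing function $m\not\equiv0$ on $[0,\infty)$ with $m(0)=0$.

**Theorem A (sharp pixel theorem).** *Let $\omega$ be admissible with $[\omega]\neq0$, let $D$ be any view, and let $m$ be a modulus. The following are equivalent.*

1. $\displaystyle\int_2^\infty a(T)\,m(e^{-T})\,\frac{dT}T<\infty$.
2. *$\Phi(h)$ exists for every test function with $\tau_h=O(m)$.*
3. *$\Phi(h)$ exists for every continuous test function with modulus of continuity $O(m)$.*
4. *$\Phi(1_U)$ exists for every Jordan domain $U$ with $\mu([\partial U]_t)=O(m(t))$.*

*If (1) fails, every nonempty open subset of $D$ contains counterexamples to (3) and (4) with $|\int\Phi_Th\,d\mu|\to\infty$. The distribution $\Phi$ is not a signed Radon measure on any nonempty open set.*

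For example, let $m(t)=(\log\frac1t)^{-1/2}(\log\log\frac1t)^{-s}$ near $0$. The condition is then $s>1$ if $\mathcal E=0$, and $s>3/2$ if $\mathcal E>0$.

**Theorem B (all classes).** *For every admissible $\omega$ and regular $h$, the limit $\Phi(h)$ exists and is attained exponentially fast. It defines a distribution on $\partial\mathbb H^3$ that is independent of the view. Changing $b$, or the admissible representative of $[\omega]$, adds a constant to this distribution. Its Poisson transform is a primitive of a harmonic representative of $[\omega]$, so it determines $[\omega]$.*

For $[\omega]\ne0$ we define a comparison variable $Z_T$.

- If $\mathcal E=0$, then $Z_T$ is a centred Gaussian of variance $T\|\alpha\|_2^2/V$, where $\alpha$ is the $L^2$ harmonic representative of $[\omega]$.
- If $\mathcal E>0$, then $Z_T=\beta(Y_1+\dots+Y_{\lfloor NT\rfloor})$. Here the $Y_i$ are independent with the Student density $\frac12(1+x^2)^{-3/2}$. The constants $\beta,N>0$ are given in (9), and $N\beta^2=\mathcal E/V$.

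**Theorem C (optimal rate).** *Let $\omega$ be admissible with $[\omega]\ne0$. Let $\nu=h\mu$ be a probability measure with $h$ regular. Then*
$$\sup_{x\in\mathbb R}\big|\nu(\Phi_T\le x)-\mathbb P(Z_T\le x)\big|=O(1/a(T)).$$
*The error cannot be $o(1/a(T))$ for two basepoints $b,b'$ with $\int_b^{b'}\omega\neq0$.*

To my knowledge, Theorem A is new even for closed $M$. Theorems B and C settle the case $\mathcal E>0$ left open in [BGSS]. In that case Theorem C sharpens Franchi's limit law to a heavy-tailed approximation with error $(T\log T)^{-1/2}$, valid in each individual view. No novelty is claimed for the Gaussian limits themselves or for the variance formula.

The main tool is the twisted Laplacian, used in this way for closed geodesics by Phillips–Sarnak [PS] and Epstein [Ep]. The leading term in Lemma 3 goes back to them. Lemma 4 uses Margulis's thickening argument. The role of $\sqrt T$ in Theorem A parallels Makarov's estimates for Bloch functions [Ma].

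## 2. Preliminaries

All test functions are supported in a compact set $\mathcal K\subset D$, which we enlarge by a bounded amount when needed. Constants $c,C>0$ may depend on $M,\omega,b,D,\mathcal K$. Integrals and norms on $D$ use $\mu$. Put $\|h\|_*=\|h\|_\infty+\|\nabla h\|_\infty$. Laplacians are nonnegative.

In the coordinates $(T,v)$ the hyperbolic metric is $dT^2+\rho(T)^2g_D$, where $\rho=\sinh,\exp,\cosh$ for the three views. Moreover
$$\sinh\big(\tfrac12d(x_Tv,x_Tv')\big)=\rho(T)\,s\big(\tfrac12d_D(v,v')\big),\tag{1}$$
where $s=\sin,\mathrm{id},\sinh$ respectively.

For $0<t\le1$, let $A_th(v)$ be the mean of $h$ over $B(v,t)$. The operator $A_t$ is symmetric and contracts every $L^p$. For bounded $h$ the function $A_th$ is Lipschitz, and
$$|h-A_th|\le o_th,\qquad t|\nabla A_th|\le C\,o_{2t}h,\qquad t\|\nabla A_th\|_3\le C\|h\|_3.\tag{2}$$
The gradient bounds follow by writing $\nabla A_th$ as an integral over the circle of radius $t$.

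Define the height $H$ on $M$ by $H=y$ on each $C_j$ and $H=1$ elsewhere. Then $\log H$ is 1-Lipschitz and $|\omega|\le CH$. Hence, for $x,x'$ at bounded distance,
$$|W(x)-W(x')|\le C\,d(x,x')H(x).\tag{3}$$

**Lemma 1.** $\sup_{T\ge0}\int_{\mathcal K}(H\circ x_T)^{3/2}<\infty$.

*Proof.* Choose a smooth $\psi>0$ on $M$ equal to $H^{3/2}$ outside a compact set. Since $\Delta y^{3/2}=\frac34y^{3/2}$, we have $-\Delta\psi\le C_1-\frac34\psi$. The mean $\bar\psi(T)$ over the sphere of radius $T$ about $b$ therefore satisfies
$$(\sinh^2T\;\bar\psi')'\le(C_1-\tfrac34\bar\psi)\sinh^2T.$$
Integrating gives $\bar\psi'\le C_1/2$.

Put $C_2=\max(\bar\psi(0),4C_1/3)$. On a maximal interval $(T_0,T_1)$ where $\bar\psi>C_2$, the function $\sinh^2T\,\bar\psi'$ decreases. There $\bar\psi'(T)\le\frac12C_1e^{-2(T-T_0)}$, so $\bar\psi\le C_2+C_1/4$ everywhere.

For $v\in\mathcal K$, the point $x_T(v)$ is at bounded distance from the time-$T$ point of the ray from $b$ to $i_D(v)$. Since $i_D$ is a diffeomorphism onto an open set, the lemma follows. ∎

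By the inequalities of Hölder and Minkowski, for $T\geq 1$,
$$\int(H\circ x_T)|h|\le C\|h\|_3,\qquad \|\Phi_T\|_{L^{3/2}(\mathcal K)}\le CT.\tag{4}$$

## 3. The twisted Laplacian

For $\theta\in\mathbb R$, let $L^2_\theta$ be the space of functions $F=e^{i\theta W}g$ on $\mathbb H^3$ with $g\in L^2(M)$, normed by $\|F\|_2=\|g\|_2$. Since $M$ is complete, $\Delta$ is essentially self-adjoint on the smooth elements with compact support modulo $\Gamma$. Its quadratic form is $q(F)=\int_M|dg+i\theta g\omega|^2$.

Fix a smooth cutoff $0\le\chi(y)\le1$ that vanishes for $y\le5/4$ and equals 1 for $y\ge2$. The constant $\theta_0\in(0,1/e)$ below will be decreased finitely many times.

**Lemma 2.** *There are $\lambda_*\in(0,1)$ and $\theta_0$ such that, for $|\theta|\le\theta_0$, the spectral subspace of $\Delta$ on $L^2_\theta$ for $[0,\lambda_*)$ has dimension at most one.*

*Proof.* Let $M_0=\{H\le2\}$ and suppose $\int_{M_0}g=0$. The Poincaré inequality gives
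$$\|g\|_{L^2(M_0)}\le Cq(F)^{1/2}+C|\theta|\,\|g\|_{L^2(M_0)},$$
and the last term can be absorbed for small $\theta$.

In a cusp $\omega(\partial_y)=0$, so $\int_{C_j}y^2|\partial_yg|^2\le q(F)$. Apply Hardy's inequality
$$\int_1^\infty|G|^2y^{-3}dy\le\int_1^\infty|G'|^2y^{-1}dy\qquad(G(1)=0)$$
to $\chi g$ on vertical lines. This gives $\|F\|_2^2\le Cq(F)$ on a subspace of codimension one. The min-max principle finishes the proof. ∎

The function $\Delta W$ descends to $M$, has compact support and has integral zero. By Lemma 2 with $\theta=0$, there is a real $f\in L^2(M)$ with $\int_M f=0$ and $\Delta f=\Delta W$. In the cusps $f$ is harmonic and square integrable. Its Fourier expansion then shows that $f$ is bounded and $|df|\le Ce^{-cH}$. Put
$$u=W-f,\qquad\alpha=du.$$
Then $u$ is harmonic, $[\alpha]=[\omega]$ and $|\alpha|\le CH$.

Let $\zeta(t)=tK_1(t)$, with $K_1$ the modified Bessel function and $\zeta(0)=1$. We use the following standard facts. The function $\zeta$ is positive and decreasing. It decays exponentially with its derivatives and solves $t^2\zeta''-t\zeta'=t^2\zeta$. With $\gamma_1=\log2+\frac12-\gamma_{\rm Euler}$,
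$$\log\zeta(t)=-\tfrac12t^2(\log\tfrac1t+\gamma_1)+O(t^3)\quad(t\to0),\qquad |1-\zeta|+|t\zeta'|+|t^2\zeta''|\le Ct^{7/4}\quad(t>0).\tag{5}$$

**Lemma 3.** *For $0<|\theta|\le\theta_0$, the operator $\Delta$ on $L^2_\theta$ has exactly one eigenvalue below $\lambda_*$, and this eigenvalue is*
$$\lambda(\theta)=\frac{\theta^2}V\Big(\mathcal E\log\frac1{|\theta|}+\mathcal B\Big)+O(|\theta|^3).$$
*Here $\mathcal B$ is a constant, equal to $\|\alpha\|_2^2$ if $\mathcal E=0$. Let $\phi_\theta$ be the projection of $e^{i\theta W}$ to the eigenspace, and put $R_\theta=e^{i\theta W}-\phi_\theta$. Then*
$$\|R_\theta\|_2\le C|\theta|,\qquad |R_\theta|+|dR_\theta|+|d\phi_\theta|\le C|\theta|H.$$

*Proof.* By complex conjugation we may take $\theta>0$. Define $g=1+\chi(y)(\zeta(\theta|\ell_j|y)-1)$ on $C_j$, and $g=1$ elsewhere. By (5), $|1-g|\le C\min(1,(\theta H)^{7/4})$. The volume element in a cusp is $y^{-3}dy\,dz$, so
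$$\|1-g\|_1\le C\theta^{7/4},\qquad\|1-g\|_2\le C\theta.$$

Put $F=e^{i\theta u}g\in L^2_\theta$. Then $\Delta F=e^{i\theta u}r$, where
$$r=\Delta g+\theta^2|\alpha|^2g-2i\theta\langle\alpha,dg\rangle.$$
For $y\ge2$, this expression vanishes if $\alpha$ is replaced by $\omega$, by the equation for $\zeta$. Since $\alpha-\omega$ decays exponentially, (5) gives $|r|\le C\theta^{7/4}e^{-cH}$ on all of $M$. In particular $F$ lies in the domain of $\Delta$. Using $\int_M\Delta g=0$, we get
$$\langle\Delta F,F\rangle=\int_Mg\operatorname{Re}r=\int_M\operatorname{Re}r+O(\theta^{7/2})=\theta^2\int_M|\alpha|^2g+O(\theta^{7/2}).$$

The difference $|\alpha|^2-\sum_j1_{C_j}|\ell_j|^2y^2$ is $O(e^{-cH})$. Its integral against $g$ is therefore a constant plus $O(\theta^{7/4})$. For $\ell_j\ne0$, the identity $K_0'=-K_1$ gives
$$\int_{C_j}|\ell_j|^2y^2g=\mathcal E_jK_0(\theta|\ell_j|)+O(\theta^{7/4})=\mathcal E_j\log\tfrac1\theta+\text{const}+O(\theta^{7/4}).$$
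Hence
$$\langle\Delta F,F\rangle=\theta^2(\mathcal E\log\tfrac1\theta+\mathcal B)+O(\theta^{7/2}),\qquad \|F\|_2^2=V+O(\theta^{7/4}).$$

By Lemma 2 there is exactly one eigenvalue $\lambda<\lambda_*$. Let $F^\perp$ be the component of $F$ orthogonal to its eigenspace. Then $\|F^\perp\|_2\le\|\Delta F\|_2/\lambda_*\le C\theta^{7/4}$, and so $\langle\Delta F^\perp,F^\perp\rangle\le C\theta^{7/2}$. The formula for $\lambda$ follows. Since $f$ is bounded,
$$\|R_\theta\|_2\le\|F^\perp\|_2+\|e^{i\theta W}-F\|_2\le C\theta.$$

For the pointwise bounds, fix $x\in\mathbb H^3$ and put $z_x=e^{i\theta W(x)}$. The projection of the unit ball about $x$ to $M$ is at most $CH(x)^2$-to-one. Together with (3), this bounds the $L^2$ norm of $\phi_\theta-z_x$ on that ball by $C\theta H(x)$. Also $(\Delta-\lambda)(\phi_\theta-z_x)=\lambda z_x$ is a constant of size $O(\theta)$. Interior elliptic estimates in $\mathbb H^3$ give
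$$|\phi_\theta(x)-z_x|+|d\phi_\theta(x)|\le C\theta H(x).$$
Finally, $|de^{i\theta W}|\le C\theta H$, which gives the bound on $dR_\theta$. ∎

Define $\kappa=\kappa(\theta)=1-\sqrt{1-\lambda(\theta)}$, with $\kappa(0)=0$. Then
$$\lambda=\kappa(2-\kappa),\qquad \kappa(\theta)=\frac{\theta^2}{2V}\Big(\mathcal E\log\frac1{|\theta|}+\mathcal B\Big)+O(|\theta|^3).\tag{6}$$

## 4. Averages over a view

**Lemma 4.** *There is $c_0\in(0,1/4)$ with the following property. Let $F\in L^2_\theta$ be smooth, with spectral support in $[\lambda_*,\infty)$, $\|F\|_2\le1$ and $|F|+|dF|\le H$. Then for Lipschitz $h$ and $T\ge1$,*
$$\Big|\int(F\circ x_T)h\Big|\le Ce^{-c_0T}\|h\|_*,$$
*uniformly in $\theta$ and $F$.*

*Proof.* Let $\mathcal M_r$ be the operator of averaging over spheres of radius $r$. For smooth $F_0$, the function $w=\sinh r\,\mathcal M_rF_0$ solves $\partial_r^2w+(\Delta-1)w=0$ with initial data $(0,F_0)$. Taking $F_0$ compactly supported modulo $\Gamma$ and using density, we obtain Kirchhoff's formula on $L^2_\theta$:
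$$\mathcal M_r=\frac{\sinh(r\sqrt{1-\Delta})}{\sqrt{1-\Delta}\,\sinh r}.$$
Hence $|\langle\mathcal M_rF,F\rangle|\le Ce^{-\delta_*r}$, where $\delta_*=1-\sqrt{1-\lambda_*}\in(0,1)$.

For $g\in G=\mathrm{PSL}_2(\mathbb C)$ put $\mathcal I(g)=\int F(gx_Tv)h(v)\,d\mu(v)$. Its absolute value descends to $\Gamma\backslash G$. With Haar measure of total mass $V$,
$$\int_{\Gamma\backslash G}F(gx)\overline{F(gx')}\,dg=\langle\mathcal M_{d(x,x')}F,F\rangle.$$
By (1), and since $2\delta_*<2$,
$$\|\mathcal I\|_2^2\le C\|h\|_\infty^2\iint_{\mathcal K^2}\big(e^Td_D(v,v')\big)^{-2\delta_*}\le Ce^{-2\delta_*T}\|h\|_\infty^2.$$

Let $g$ be within distance $\epsilon\le\epsilon_0$ of the identity, where $\epsilon_0$ is small and fixed. The map $\hat g=i_D^{-1}gi_D$ is defined near $\mathcal K$ and is $C\epsilon$-close to the identity in $C^1$. The rays $gx_T(v)$ and $x_T(\hat gv)$ have the same endpoint and start at most $C\epsilon$ apart. By convexity they stay at most $C\epsilon$ apart. So (4) and the change of variables $v\mapsto\hat gv$ give
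$$|\mathcal I(g)-\mathcal I(1)|\le C\epsilon\|h\|_*.$$
The $\epsilon$-ball about the identity injects into $\Gamma\backslash G$ and has measure comparable to $\epsilon^6$. Averaging over it yields
$$|\mathcal I(1)|\le C(\epsilon+\epsilon^{-3}e^{-\delta_*T})\|h\|_*.$$
Take $c_0=\delta_*/4$ and $\epsilon=\epsilon_0e^{-c_0T}$. ∎

**Lemma 5.** *Suppose $0\le\kappa\le\frac12$, $\Delta\phi=\kappa(2-\kappa)\phi$ on $\mathbb H^3$, and $|d\phi|+\kappa|\phi|\le H$. Put $J(T)=\int(\phi\circ x_T)h$. For $T\ge1$ we have $|J'+\kappa J|\le C\|h\|_3$. If $h$ is Lipschitz, then also*
$$|J'+\kappa J|\le Ce^{-T}(\|h\|_3+\|\nabla h\|_3).$$

*Proof.* By (4), $|J'|+\kappa|J|\le C\|h\|_3$. Writing $\Delta$ in the coordinates $(T,v)$ and integrating by parts on $D$ gives
$$J''+2\frac{\rho'}\rho J'+\kappa(2-\kappa)J=\rho^{-2}\int\nabla(\phi\circ x_T)\cdot\nabla h.$$
Here $|\nabla(\phi\circ x_T)|\le\rho\,H\circ x_T$ and $\rho'/\rho=1+O(e^{-2T})$. So $J_1=J'+\kappa J$ satisfies
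$$J_1'+(2-\kappa)J_1=O\big(e^{-T}(\|h\|_3+\|\nabla h\|_3)\big).$$
Integrate from $T=1$, using $2-\kappa\ge3/2$. ∎

Decrease $\theta_0$ so that $\kappa(\theta)\le c_0$. For complex-valued $h$ put
$$I_T(\theta,h)=\int e^{i\theta\Phi_T}h.$$

**Proposition 6.** *Let $h$ be Lipschitz, $1\le S\le T$ and $|\theta|\le\theta_0$.*

**(a)** *$\Phi(h)$ exists, and*
$$\Big|\int(u\circ x_T)h-\Phi(h)\Big|\le Ce^{-T}(\|h\|_3+\|\nabla h\|_3),\qquad\Big|\int\Phi_Th-\Phi(h)\Big|\le Ce^{-c_0T}\|h\|_*.$$

**(b)** *We have the two bounds*
$$|I_T-e^{-\kappa(T-S)}I_S|\le C|\theta|\,e^{-\kappa(T-S)}e^{-c_0S}\|h\|_*,\tag{7}$$
$$|I_T-e^{-\kappa(T-S)}I_S|\le C|\theta|\,(\|h\|_3+e^{-S}\|\nabla h\|_3).\tag{8}$$

**(c)** *If $h$ is only regular, then $\Phi(h)$ still exists. The second bound in (a) and the bound (7) hold with $c_0$, $\theta_0$ and $C\|h\|_*$ replaced by positive constants depending on $h$.*

*Proof.* (a) Write $W=u+f$. Apply Lemma 5 to a multiple of $u$ with $\kappa=0$, and Lemma 4 to a multiple of $f$ with $\theta=0$.

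(b) Write $e^{i\theta W}=\phi_\theta+R_\theta$. By Lemma 3, Lemma 5 applies to $\phi_\theta/(C|\theta|)$. Integrating $(e^{\kappa T}J)'$, where $J=\int(\phi_\theta\circ x_T)h$, gives
$$|J(T)-e^{-\kappa(T-S)}J(S)|\le C|\theta|e^{-\kappa(T-S)}e^{-S}(\|h\|_3+\|\nabla h\|_3).$$
The term $|\int(R_\theta\circ x_T)h|$ is at most $C|\theta|e^{-c_0T}\|h\|_*$ by Lemma 4, and at most $C|\theta|\|h\|_3$ by (4). The same holds at time $S$. Since $\kappa\le c_0$, both bounds follow.

(c) At time $T$, split $h=A_th+(h-A_th)$ with $t=e^{-c_0T/2}$. By (2), $\|A_th\|_*=O(1/t)$ and $\|h-A_th\|_3=O(t^{\delta/3})$. Use the Lipschitz estimates on the first part and the $L^3$ estimates on the second. The quantities bounded in Lemmas 4 and 5 are then $O(e^{-c_1T})$ for some $c_1=c_1(h)>0$. Decrease $\theta_0$ so that $\kappa\le c_1/2$, and repeat the arguments above. ∎

### Proof of Theorem B

Exponential convergence is Proposition 6(c). By (a), $|\Phi(h)|\le C(\|h\|_3+\|\nabla h\|_3)$, so $\Phi$ is a distribution.

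Let $W'$ come from another basepoint and another admissible representative of $[\omega]$. Then $W'-W$ descends to $M$ and is constant far out in each cusp. Lemma 4, applied to $W'-W$ minus its mean, shows that $\Phi$ changes by that mean.

For independence of the view we follow the partition-of-unity argument of [BGSS]. Parametrise the rays of two views by their endpoints, as $x_T(\xi)$ and $x_T'(\xi)$. There is a continuous function $s$ with $d(x_T(\xi),x'_{T+s(\xi)}(\xi))\to0$ locally uniformly.

Let $\eta$ be a smooth density compactly supported in the overlap of the two views, and let $\epsilon>0$. Use a partition of unity to write $\eta=\sum\eta_i$, where $s$ is within $\epsilon$ of a constant $s_i$ on the support of $\eta_i$. By (3) and (4), the two values assigned to $\eta$ differ by
$$\lim_{T\to\infty}\Big|\sum_i\int(W\circ x_T-W\circ x'_{T+s_i})\,\eta_i\Big|\le C\epsilon\sup_T\int(H\circ x_T)|\eta|=O(\epsilon).$$
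Hence they agree.

Finally, take the view at a point $p$ and $h=1/4\pi$. By (a) and the mean value property, $\Phi(h)=u(p)$. So the Poisson transform of $\Phi$ is $u$. ∎

## 5. Proof of Theorem C

From now on $[\omega]\ne0$. By Basset's integral, the density $\frac12(1+x^2)^{-3/2}$ has characteristic function $\zeta(|\theta|)$. If $\mathcal E>0$, define
$$\beta=\exp(\gamma_1-\mathcal B/\mathcal E),\qquad N=\mathcal E/(V\beta^2).\tag{9}$$
In this case put $\kappa_0(\theta)=-N\log\zeta(\beta|\theta|)$ and $\psi(\theta)=\theta^2\log(1/|\theta|)$. If $\mathcal E=0$, put $\kappa_0(\theta)=\theta^2\|\alpha\|_2^2/(2V)$ and $\psi(\theta)=\theta^2$.

By (5) and (6), in both cases $\kappa=\kappa_0+O(|\theta|^3)$, and $\kappa\asymp\kappa_0\asymp\psi$ for small $\theta$. We also have
$$\int_{-\theta_0}^{\theta_0}e^{-cT\psi(\theta)}d\theta\le C/a(T).\tag{10}$$
When $\mathcal E>0$, this follows by splitting the integral at $|\theta|=T^{-1/4}$.

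The characteristic function of $Z_T$ is $\hat Z_T=e^{-\kappa_0T'}$, where $T'=T+O(1)$. By (10), and because $e^{-\kappa_0}$ is integrable and decreasing in $|\theta|$, we have $\int_{\mathbb R}|\hat Z_T|\le C/a(T)$ for large $T$. So $Z_T$ has a density bounded by $C/a(T)$. For $|\theta|\le\theta_0$,
$$|\hat Z_T-e^{-\kappa T}|\le C(T|\theta|^3+\psi)e^{-2cT\psi}\le C|\theta|e^{-cT\psi}.$$

Apply Proposition 6(c) with $S=1$, noting that $I_1=1+O(|\theta|)$. This gives
$$|I_T(\theta,h)-\hat Z_T(\theta)|\le C|\theta|e^{-cT\psi},$$
with $C$ and $\theta_0$ now depending on $h$. Esseen's smoothing inequality [Pe, Ch. V] bounds the distance between the two distribution functions by
$$C\int_{-\theta_0}^{\theta_0}\frac{|I_T-\hat Z_T|}{|\theta|}\,d\theta+\frac C{\theta_0}\,\|\text{density of }Z_T\|_\infty.$$
By (10), this is $O(1/a(T))$.

The formula for $\kappa_0$ shows that $Z_T/a(T)$ converges to a centred Gaussian. Its variance is $\|\alpha\|_2^2/V$ if $\mathcal E=0$, and $\mathcal E/(2V)$ if $\mathcal E>0$. By pigeonholing, for each $d>0$ some interval of length $d$ has $Z_T$-probability at least $c(d)/a(T)$. Changing $b$ to $b'$ shifts $\Phi_T$ by a nonzero constant and leaves $Z_T$ unchanged. So the two errors cannot both be $o(1/a(T))$. ∎

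Lipschitz densities are dense among all densities in $L^1$. Hence $\Phi_T/a(T)$ has the same Gaussian limit under every probability measure $\nu\ll\mu$. This contains the central limit theorem of [BGSS].

## 6. Two estimates on small pixels

The next two lemmas show that $a(T)$ is the true size of the fluctuations, uniformly over pixels that shrink with $T$.

**Lemma 7.** *There is $c_2>0$ such that, for all large $T$ and every probability density $h$ with $\|h\|_*\le e^{c_0T/2}$,*
$$\int_{\{|\Phi_T|>c_2a(T)\}}h\ge\tfrac12.$$

*Proof.* By (7) with $S=T/2$, we have $|I_T(\theta,h)|\le Ce^{-\kappa T/2}$ for $|\theta|\le\theta_0$. For $x\ge1/\theta_0$, the Fejér kernel and (10) give
$$\int_{\{|\Phi_T|\le x\}}h\le Cx\int_{-1/x}^{1/x}|I_T|\,d\theta\le\frac{Cx}{a(T)}.$$
Take $x=c_2a(T)$ with $c_2$ small. ∎

**Lemma 8.** *For all large $T$, all $1\le S\le T$ and all test functions $0\le w\le1$,*
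$$\int|\Phi_T-\Phi_S|\,A_{e^{-S}}w\le C\big(a(T)\|w\|_1+\|w\|_1^{1/3}\log T+T^{-1}\big).$$

*Proof.* Put $t=e^{-S}$, and define a measure on $D\times D$ by
$$d\sigma(v,v')=\frac{1_{\{d_D(v,v')<t\}}}{\mu(B(v',t))}\,w(v')\,d\mu(v)\,d\mu(v').$$
Its marginals have densities $A_tw$ and $w$. Let
$$X=\Phi_T(v)-\Phi_S(v'),\qquad X_0=\Phi_S(v)-\Phi_S(v').$$
The integral to be estimated is $\int|X-X_0|\,d\sigma$. Since $\rho(S)t\le1$, (3) and (4) give $\int|X_0|\,d\sigma\le C\|w\|_3$.

For $h_\theta=A_t(we^{-i\theta\Phi_S})$ we have
$$I_T(\theta,h_\theta)=\int e^{i\theta X}d\sigma,\qquad I_S(\theta,h_\theta)=\int e^{i\theta X_0}d\sigma=\|w\|_1+O(|\theta|\|w\|_3).$$
By (2), $\|h_\theta\|_3+t\|\nabla h_\theta\|_3\le C\|w\|_3$. Put $\Xi(\theta)=\int(1-\cos\theta X)\,d\sigma$. Then (8) gives
$$\Xi(\theta)\le\kappa(\theta)T\|w\|_1+C\theta\|w\|_3\qquad(0<\theta\le\theta_0).$$

Now use the identity $\int|X|\,d\sigma=\frac2\pi\int_0^\infty\Xi(\theta)\theta^{-2}d\theta$, and split the range into three parts.

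- For $\theta\le T^{-5}$, (4) gives $\Xi\le C\int|\theta X|^{3/2}d\sigma\le C(T\theta)^{3/2}$. This part contributes $O(1/T)$.
- For $T^{-5}\le\theta\le1/a(T)$, (6) gives $\kappa T\le Ca(T)^2\theta^2$. This part contributes $O(a(T)\|w\|_1+\|w\|_3\log T)$.
- For $\theta\ge1/a(T)$, we have $\Xi\le2\|w\|_1$. This part contributes $O(a(T)\|w\|_1)$.

Finally, $\|w\|_3\le\|w\|_1^{1/3}$. ∎

Take $S=\log T$ and $w=1_{[E]_{1/T}}$, so that $A_{1/T}w=1$ on $E$. Bounding $\int_E|\Phi_S|$ by (4), we obtain for every Borel set $E\subset\mathcal K$
$$\int_E|\Phi_T|\le C\big(a(T)\,\mu([E]_{1/T})+\mu([E]_{1/T})^{1/3}\log T+T^{-1}\big).\tag{11}$$

## 7. Proof of Theorem A

Put $T_k=2^k$. Since $m$ is monotone and $a(2T)\asymp a(T)$, for each $\delta>0$ the integral condition in Theorem A is equivalent to
$$\sum_ka(T_k)\,m(e^{-\delta T_k})<\infty.\tag{12}$$
The second assertion of Theorem A implies the third and fourth. It remains to prove that (12) implies the second, and to construct counterexamples when (12) fails.

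### Convergence

Assume (12). Let $|h|\le\frac12$ and $\tau_h=O(m)$. For large $k$ put $s_k=e^{-c_0T_k/2}$ and $w_k=o_{2s_k}h$. Then $0\le w_k\le1$ and $\|w_k\|_1\le Cm(s_k)$. Since $e^{-T_k}\le s_k$,
$$|h-A_{s_k}h|\le o_{s_k}h\le A_{e^{-T_k}}w_k.$$

Let $T_k\le T\le T_{k+1}$. Apply Proposition 6(a) to $A_{s_k}h$, for which $\|A_{s_k}h\|_*\le C/s_k$. Apply Lemma 8 to the remainder. This gives
$$\Big|\int(\Phi_T-\Phi_{T_k})h\Big|\le C\big(s_k+a(T_k)m(s_k)+k\,m(s_k)^{1/3}+2^{-k}\big).$$
By (12), the second term is summable and $m(s_k)=O(2^{-k/2})$. So all four terms are summable, and $\Phi(h)$ exists.

### Preparation for the counterexamples

Assume that (12) fails, and fix a nonempty open set $O\subset D$. Put
$$t_k=e^{-T_k},\qquad m_k=\min\big(m(t_k^2),1/a(T_k)\big),\qquad q_k=m_k-m_{k+1}\ge0.$$
Then $m_k\to0$ and $\sum a(T_k)m_k=\infty$. Since $\sum_{k\le j}a(T_k)\le Ca(T_j)$, it follows that $\sum a(T_j)q_j=\infty$.

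Fix a large $k_0$, and let $\mathcal J=\{k\ge k_0:q_k\ge1/T_k\}$. As $\sum a(T_k)/T_k<\infty$ and $q_k\le T_k^{-1/2}$, we have
$$\sum_{k\in\mathcal J}a(T_k)q_k=\infty,\qquad\sum_{j\ge k}q_j\le\frac1{a(T_k)},\qquad\sum_kq_k^{1/3}<\infty.\tag{13}$$
We also claim that
$$\sum_jq_j\min(1,t/t_j)\le Cm(t)\qquad(0<t\le1).\tag{14}$$
Indeed, the terms with $t_j^2\le t$ sum to at most $m(t)$. If $t<t_j^2$, concavity gives $q_j\le m(t_j^2)\le t_j^2m(t)/t$. The corresponding term is then at most $t_jm(t)$, and these bounds are summable.

### A continuous counterexample

Choose a closed disc $Q\subset O$, and set
$$g_k=A_{t_k}(1_Q\operatorname{sign}\Phi_{T_k}).$$
For $k\geq k_0$ these functions are supported in a fixed compact subset of $O$. They satisfy $|g_k|\le1$ and $\|g_k\|_*\le C/t_k$.

By the first bound of Proposition 6(a) and the boundedness of $f$, we have $\int(\Phi_T-\Phi_{T_k})g_k=O(1)$ uniformly for $T\ge T_k$. By (3), $|A_{t_k}\Phi_{T_k}-\Phi_{T_k}|\le CH\circ x_{T_k}$. Now use the symmetry of $A_{t_k}$, the bound (4), and Lemma 7 with a fixed density supported in $Q$. We obtain
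$$\int\Phi_Tg_k=\int_Q|\Phi_{T_k}|+O(1)\ge c\,a(T_k)\qquad(T\ge T_k,\ k\ge k_0).\tag{15}$$

Let $h=\sum_{k\in\mathcal J}q_kg_k$. By (14), its modulus of continuity is $O(m)$. By (11), $\int_{\mathcal K}|\Phi_T|\le Ca(T)$. So for $T_{k-1}\le T\le T_k$,
$$\int\Phi_Th\ge c\sum_{j\in\mathcal J,\ j<k}a(T_j)q_j-Ca(T_k)\sum_{j\ge k}q_j.$$
By (13), the right side tends to $+\infty$.

The bound (15) also gives $\Phi(g_k)\to\infty$, although $|g_k|\le1$. Since $\Phi$ is continuous for the norm $\|h\|_3+\|\nabla h\|_3$, the same holds for suitable smooth mollifications of the $g_k$. Hence $\Phi$ is not a signed Radon measure on $O$.

### A Jordan domain

Work in a small smooth area-preserving chart in $O$, and fix a closed rectangle $P_0$ in it. For $k\in\mathcal J$, place disjoint closed squares $P_k$ of area $q_k$ on the top edge of $P_0$. Arrange them from left to right so that they converge to an interior point of that edge. This is possible for large $k_0$ because $\sum\sqrt{q_k}<\infty$.

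Let $E_k=\bigcup_{j\in\mathcal J,\,j\ge k}P_j$. The union of the boundaries of $P_0$ and all the squares is connected and has finite length. Therefore
$$\mu([E_k]_t)\le\sum_{j\ge k}q_j+Ct\qquad(0<t\le1).\tag{16}$$

**The pieces.** Apply Lemma 7 to a rescaled bump density in $P_k$. This density is bounded by $C/q_k$, and its $\|\cdot\|_*$ norm is at most $Cq_k^{-3/2}\le CT_k^{3/2}$. We obtain a sign $\varepsilon_k$ and a subset of $P_k$, of area at least $cq_k$, on which $\varepsilon_k\Phi_{T_k}>c_2a(T_k)$.

Divide $P_k$ into $n_k^2$ equal square cells, where $n_k=\lceil\sqrt{q_k}/t_k\rceil$. Call a cell *good* if it meets this subset. Cells have side comparable to $t_k$. So by (3), throughout a good cell,
$$\varepsilon_k\Phi_{T_k}\ge c_2a(T_k)-CH\circ x_{T_k}.$$

Let $U_k$ be the union of the following closed sets:

- the concentric square of half the side length in each good cell;
- a thin vertical strip along the whole centre line of each column of cells.

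Choose the strips so thin that the integral of $|\Phi_{T_k}|$ over them is at most $q_k$. Each column then contributes one polygonal disc, attached to $P_0$ along a segment. These discs are disjoint. By (4),
$$\varepsilon_k\int_{U_k}\Phi_{T_k}\ge c\,a(T_k)q_k-Cq_k^{1/3}.$$
The boundary of $U_k$ is covered by $O(n_k^2)$ segments of length at most $t_k$. Hence
$$\mu([\partial U_k]_t)\le Cq_k\,t/t_k\qquad(t\le2t_k).\tag{17}$$

**The gain persists at later times.** Let $T\ge T_k$ and $t=e^{-T}$. Split $1_{U_k}$ into $A_t1_{U_k}$ and the remainder. Lemma 5, (2) and (17) give
$$\Big|\frac d{dT}\int_{U_k}u\circ x_T\Big|\le C\big(q_ke^{T_k-T}\big)^{1/3}.$$
Integrating in $T$, and using that $f$ is bounded, we get
$$\varepsilon_k\int_{U_k}\Phi_T\ge c\,a(T_k)q_k-Cq_k^{1/3}\qquad\text{for all }T\ge T_k.\tag{18}$$

**Assembling the domain.** By (13), there is a sign $\varepsilon$ such that $\sum a(T_k)q_k$ diverges over $\mathcal J'=\{k\in\mathcal J:\varepsilon_k=\varepsilon\}$. Let $U$ be the interior of $P_0\cup\bigcup_{k\in\mathcal J'}U_k$.

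The boundary of $U$ is obtained from $\partial P_0$ by replacing disjoint segments with disjoint polygonal arcs that shrink to a point. So $U$ is a Jordan domain. Use (17) for the pieces with $t_j\ge t$, and (16) for the others. With (14), this gives
$$\mu([\partial U]_t)\le Ct+C\sum_jq_j\min(1,t/t_j)\le Cm(t).$$

Finally, let $T_{k-1}\le T\le T_k$. By (13) and (16), $\mu([E_k]_{1/T})\le C/a(T)$. So (11) gives $\int_{E_k}|\Phi_T|\le C$. Also $\int_{P_0}\Phi_T$ is bounded, by Theorem B. Summing (18) and using (13), we conclude that
$$\varepsilon\int_U\Phi_T\ge c\sum_{j\in\mathcal J',\ j<k}a(T_j)q_j-C\longrightarrow\infty.$$
This completes the proof of Theorem A. ∎
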